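# A two-pulse scanning gate microscope for currents in interacting atomic gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a scanning gate measures the current density of a cold atomic gas, including its sign and direction, if the static light spot is replaced by two short pulses and the reservoirs are used as a calorimeter. At short delays, reversing the order of two neighboring pulses changes the deposited energy by the current convolved with a point spread function that we obtain in closed form. The relation involves no property of the gas except the atomic mass. It holds at any interaction strength, temperature, disorder and bias. We bound its corrections and check it against an exact solution for a single-mode channel. With gratings in place of the spots, every Fourier component of the current becomes accessible, however far beyond the optical cutoff, at a polynomial cost in pulse area.

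---

Scanning gate microscopy records how a movable obstacle changes a conductance. It has produced striking pictures of electron flow [1], and Häusler *et al.* brought it to cold atoms, mapping a quantum point contact (QPC) with a resolution near 0.5 μm and a position sensitivity of 9(5) nm [2]. Such a map is in general not the current density. For independent particles, a weak pointlike gate on a plateau of a symmetric QPC yields the square of the current, but this correspondence is lost under less restrictive conditions [3–5].

Several other probes of atomic currents have appeared since. Currents on the bonds of an optical lattice can be read out in snapshots [6]. In the continuum, interferometry with an auxiliary spin state has mapped the velocity field of a condensate with micrometer resolution [7]. Proposed phase-space microscopes would reach arbitrary resolution, provided that scattering is negligible during the matter-wave imaging sequence [8]. Phonon interferometry works in strongly interacting Fermi gases, and gives the total angular momentum of a ring [9].

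In this letter, we derive a scanning gate protocol that gives the local vector current with the interactions left on. It uses only conservative scalar potentials, and needs no phase coherence, auxiliary state or model of the sample. We then show that its resolution is not bounded by the wavelength of the light. To our knowledge, no earlier continuum method combines these properties. The work is theoretical, and we report no measurement or simulation.

Several ingredients are known. The commutator of currents is that of Dashen and Sharp [10], and the associated sum rule for a uniform flow underlies Ref. [9]. Deposited energy has been proposed as a local probe of the normal fraction [11], and the dependence of heating on the handedness of a drive as a probe of topology [12]. Harmonic generation by pulsed gratings is familiar from echo interferometry [13] and nonlinear structured illumination [14]. Our contributions are the imaging relations (2), (3) and (6), and their error bounds.

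We consider $N$ bosons or fermions of mass $m$, with Hamiltonian $H=\sum_i \mathbf p_i^2/2m+W$. The potential $W$ contains the trap, the channel, any disorder and the interactions. There are no gauge fields. The density $n$ and current density $\mathbf j$ are summed over spin and integrated along the optical axis. A short light pulse imprints a phase $a(\mathbf r)$, which multiplies the wave function by $e^{-iA}$ with $A=\sum_i a(\mathbf r_i)$. After a delay $\tau$, a second pulse imprints $b(\mathbf r)$. Let $E(a,b)$ be the final mean energy, with the arguments listed in time order. Our signal is the part of this energy that depends on the order,

$$D=\frac14\sum_{s,s'=\pm1}ss'\,\big[E(sa,s'b)-E(s'b,sa)\big].\tag{1}$$

Negative phases can be produced by red-detuned light or by a dark spot on a broad background. For weak pulses and a steady flow, the sum reduces to $E(a,b)-E(b,a)$.

For any state of finite energy and any pulse areas, we prove in the supplemental material that

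$$D=\frac{2\hbar^2\tau}{m}\int d^2r\;\mathbf j\cdot[\nabla a,\nabla b]+o(\tau).\tag{2}$$

Here $[\mathbf u,\mathbf v]=(\mathbf u\cdot\nabla)\mathbf v-(\mathbf v\cdot\nabla)\mathbf u$, and $\mathbf j$ is the current of the unperturbed gas. The potential $W$ does not appear. It only determines how short the delay must be.

We now take two copies of a Gaussian gate of waist $2\sigma$ and peak phase $\phi$. Pulse $a$ is centered at $\mathbf R-\mathbf d/2$ and pulse $b$ at $\mathbf R+\mathbf d/2$. Their bracket is parallel to $\mathbf d$ everywhere, and with $\delta=d^2/4\sigma^2$ the leading term of Eq. (2) becomes

$$D(\mathbf R)=\frac{2\hbar^2\phi^2\tau\,e^{-\delta}}{m\sigma^4}\int d^2\rho\;\mathbf d\cdot\mathbf j(\mathbf R+\boldsymbol\rho)\left(1-\delta+\frac{\rho^2}{\sigma^2}\right)e^{-\rho^2/\sigma^2}.\tag{3}$$

Scanning $\mathbf R$ maps the component of the current along $\mathbf d$, and rotating $\mathbf d$ gives the other component. The map is linear and has no free parameter, and the gate need not be small compared with the Fermi wavelength. Subtracting $De^{\delta}/d$ for two separations leaves the point spread function $e^{-\rho^2/\sigma^2}$, which is $\sqrt2$ times narrower than the light spot. For the 0.74 μm waist of Ref. [2], its full width at half maximum is 0.62 μm.

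For weak pulses and a steady flow, the remainder $\mathcal R$ in Eq. (2) obeys

$$|\mathcal R|\le\tfrac23\,\hbar\tau^3\,\Delta\ddot A\;\Delta\ddot B,\tag{4}$$

where $B=\sum_i b(\mathbf r_i)$ and $\Delta$ is the standard deviation in the unperturbed state. These fluctuations involve only the atoms under the spots and the forces acting on them. In this regime, $D$ vanishes at every delay if the state is invariant under time reversal, which provides a null test. Pulse pairs with random overall signs add their mean energies independently, so the signal accumulates in the reservoirs throughout the transport time.

To estimate its size, we solve the weak-pulse problem at arbitrary delay for ideal fermions in a single-mode channel. The channel carries a current $I$ along $y$ and has transverse oscillator length $x_0$. For $\mathbf d$ along the channel and a gate pair at transverse position $x_c$, Eq. (3) gives

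$$D=\frac{2\sqrt\pi\,\hbar^2\phi^2\tau I d\,e^{-\delta}}{m\sigma^2\ell}\left[\frac32-\delta+\frac{x_0^2}{2\ell^2}+\frac{\sigma^2x_c^2}{\ell^4}\right]e^{-x_c^2/\ell^2},\tag{5}$$

with $\ell^2=\sigma^2+x_0^2$. The exact solution at $x_c=0$ reproduces this result at short delays.

For the parameters of Ref. [2], with $d=\sigma$ and $\tau=2$ μs, we find $D\approx15\,\phi^2$ nK$\cdot k_B$ per pair. The finite-delay correction is about 5%. Two pulses of opposite sign deposit about $160\,\phi^2$ nK$\cdot k_B$, so their order changes the heating by roughly 9%. A run that raises the energy of the cloud by 10% therefore gives a signal just below 1% of that energy, provided that the trap retains the excited atoms. The energy can be obtained from absorption images, as in the thermometry of Ref. [2].

We next turn to the resolution. If the optics transmit potentials with wavevectors up to $Q$, the bracket in Eq. (2) contains wavevectors only up to $2Q$. This limit disappears when the first pulse is strong enough to displace the atoms during the delay.

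Take gratings $a=\lambda\cos(\mathbf k\cdot\mathbf r+\theta)$ and $b=\beta\cos\mathbf q\cdot\mathbf r$ or $\beta\sin\mathbf q\cdot\mathbf r$, with $k,q\le Q$. Let $\Delta E_c$ and $\Delta E_s$ be the values of $E(a,b)-E(a,-b)$ for the two choices of $b$, and form

$$M_\nu=-\frac1{2\hbar\beta}\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\nu\theta}\,(\Delta E_c+i\Delta E_s),\qquad \nu=1,2,\dots$$

This harmonic probes the wavevector $\mathbf K=\mathbf q+\nu\mathbf k$. It generally mixes density and current, but the density term vanishes at a particular pulse area. With $\Omega=\hbar\,\mathbf k\cdot\mathbf q/m$, we choose $\lambda$ such that $2\lambda\sin(\Omega\tau/2)=Z_\nu$, the position of the first maximum of the Bessel function $J_\nu$. Then

$$\frac{M_\nu}{iqJ_\nu(Z_\nu)}=\frac{\mathbf q}{q}\cdot\int d^2r\;\mathbf j(\mathbf r)\,e^{i\mathbf K\cdot\mathbf r}+\mathcal E.\tag{6}$$

If the force on each atom, interactions included, never exceeds $F$, the error satisfies

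$$\frac{|\mathcal E|}{N}\le\frac{q\bar p^2\tau}{m^2}+\frac{F\tau}{mJ_\nu(Z_\nu)}\left[1+\frac{q\tau}{2m}\left(\bar p+\hbar\lambda k+\frac{F\tau}{3}\right)\right],\tag{7}$$

where $\bar p^4$ is the initial fourth moment of the momentum per atom. The flow need not be steady.

Both components of the current at any $\mathbf K\ne0$ can be reached with $\nu=\lceil K/Q\rceil$. The gain $J_\nu(Z_\nu)$ is at least $0.44\,\nu^{-1/3}$, and the error is of order $\tau\nu^{4/3}$. A fixed absolute accuracy therefore requires a pulse area growing at most as $(K/Q)^{7/3}$.

As an illustration, consider $^6$Li and two gratings of period 0.5 μm at 45° to each other. With $\nu=4$ and $\tau=1$ μs, the pulse area is $\lambda=4.8$ and the gain is 0.40. The probed period is 105 nm, corresponding to features about ten times smaller than those resolved in Ref. [2]. Comparable or better resolution has been achieved for the density of atoms in lattices [15], but not for currents.

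These gains have a cost. Calorimetry at the sub-percent level is more demanding than counting transferred atoms, and we claim no improvement of the position sensitivity of Ref. [2]. The grating example deposits about 70 μK$\cdot k_B$ per illuminated atom, so it is destructive and requires a deep trap. It illustrates the pulse requirements only, since the worst-case bound (7) is too crude to certify the accuracy at that delay. That bound also does not cover zero-range interactions.

Because Eq. (3) makes no reference to quasiparticles or to a condensate, the same calibration applies on both sides of a superfluid transition. It could be used to follow a channel from ballistic to hydrodynamic flow, to detect backflow near a constriction, or to find the paths that carry current through a disordered, strongly interacting gas.

---

## Supplemental material

### Two-pulse signal

#### Assumptions and energy balance

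We set $\hbar=1$ and write $O(t)=e^{iHt}Oe^{-iHt}$. The potential $W$ is locally integrable and bounded below. The phases $a$ and $b$ are smooth and bounded, with bounded derivatives. Define

$$\mathcal J(\mathbf u)=\frac1{2m}\sum_i(\mathbf p_i\cdot\mathbf u+\mathbf u\cdot\mathbf p_i),\qquad \Lambda_{ab}=\sum_i\nabla a\cdot\nabla b,$$

with all fields evaluated at $\mathbf r_i$, so that $\langle\mathcal J(\mathbf u)\rangle=\int\mathbf j\cdot\mathbf u$. Since $W$ commutes with $A$, we have $\dot A=\mathcal J(\nabla a)$ and

$$e^{iA}He^{-iA}=H-\dot A+\frac{\Lambda_{aa}}{2m},\qquad -i[A,\dot B]=\frac{\Lambda_{ab}}m,\qquad i[\dot A,\dot B]=\frac{\mathcal J([\nabla a,\nabla b])}{m}.\tag{S1}$$

The first two identities follow from $e^{iA}\mathbf p_ie^{-iA}=\mathbf p_i-\nabla a$. The third is the current algebra [10]: the operators $\mathbf u\cdot\nabla+\frac12\nabla\cdot\mathbf u$ have the same commutators as the vector fields $\mathbf u$.

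Expectation values of commutators mean $\langle O\psi|O'\psi\rangle-\langle O'\psi|O\psi\rangle$. Finite energy implies finite kinetic energy, so $\dot A(t)\psi$ exists and is continuous in $t$. Equation (2) needs no further regularity.

Let $\langle\cdot\rangle_a$ denote the average just after pulse $a$. Energy is conserved between the pulses, so Eq. (S1) gives exactly

$$E(a,b)=\langle H\rangle_a-\langle\dot B(\tau)\rangle_a+\frac1{2m}\langle\Lambda_{bb}(\tau)\rangle_a.\tag{S2}$$

#### Short-delay limit

Write $D=X_{ab}-X_{ba}$ with $X_{ab}=\frac14\sum ss'E(sa,s'b)$. Only the middle term of Eq. (S2) survives the sum over $s'$. Using $\partial_s\langle O\rangle_{sa}=\langle i[A,O]\rangle_{sa}$, we obtain

$$X_{ab}=-\tfrac12\big[\langle\dot B(\tau)\rangle_a-\langle\dot B(\tau)\rangle_{-a}\big]=\tfrac12\int_{-1}^1ds\,\langle-i[A,\dot B(\tau)]\rangle_{sa}.$$

Substituting $A=A(\tau)-\int_0^\tau\dot A(t)\,dt$ yields

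$$X_{ab}=\frac12\int_{-1}^1ds\left\{\frac{\langle\Lambda_{ab}(\tau)\rangle_{sa}}m+\int_0^\tau dt\,\langle i[\dot A(t),\dot B(\tau)]\rangle_{sa}\right\}.\tag{S3}$$

The pulse $sa$ leaves the density unchanged and turns the current into $\mathbf j-s\,n\nabla a/m$. By Eq. (S1) and continuity in time, the braces equal

$$\frac{\langle\Lambda_{ab}\rangle}m+\frac\tau m\int\left(\mathbf j-\frac{s\,n\nabla a}m\right)\cdot\Big\{\nabla(\nabla a\cdot\nabla b)+[\nabla a,\nabla b]\Big\}+o(\tau).$$

The energies of the kicked states are bounded uniformly in $s$, so we may integrate this expansion by dominated convergence. The term proportional to $s$ drops out. Of the remaining terms, only the bracket is antisymmetric in $a$ and $b$. Subtracting $X_{ba}$ proves Eq. (2).

#### Gaussian spots

Let $\boldsymbol\rho=\mathbf r-\mathbf R$ and $\boldsymbol\rho_\pm=\boldsymbol\rho\pm\mathbf d/2$, so that $a=\phi e^{-\rho_+^2/2\sigma^2}$ and $b=\phi e^{-\rho_-^2/2\sigma^2}$. Differentiation gives

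$$(\nabla a\cdot\nabla)\nabla b=\frac{ab}{\sigma^4}\left[\boldsymbol\rho_+-\boldsymbol\rho_-\frac{\boldsymbol\rho_+\cdot\boldsymbol\rho_-}{\sigma^2}\right].$$

Exchanging $a$ and $b$ exchanges $\boldsymbol\rho_+$ and $\boldsymbol\rho_-$, hence

$$[\nabla a,\nabla b]=\mathbf d\,\frac{ab}{\sigma^4}\left(1+\frac{\boldsymbol\rho_+\cdot\boldsymbol\rho_-}{\sigma^2}\right).$$

With $ab=\phi^2e^{-\delta-\rho^2/\sigma^2}$ and $\boldsymbol\rho_+\cdot\boldsymbol\rho_-=\rho^2-\sigma^2\delta$, this proves Eq. (3).

### Corrections for weak pulses

#### Finite delay

To second order in the phases, the averages in Eq. (S3) are taken in the unperturbed state. With $c(t,t')=\langle i[\dot A(t),\dot B(t')]\rangle$, we have at any delay

$$D=\int_0^\tau dt\,[c(t,\tau)+c(\tau,t)].\tag{S4}$$

The integrand is identically equal to

$$c(t,t)+c(\tau,\tau)-\langle i[\dot A(\tau)-\dot A(t),\,\dot B(\tau)-\dot B(t)]\rangle.$$

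In a steady flow, the first two terms give the leading term of Eq. (2). Robertson's inequality bounds the rest:

$$|\mathcal R|\le2\int_0^\tau dt\;\Delta\big(\dot A(\tau)-\dot A(t)\big)\,\Delta\big(\dot B(\tau)-\dot B(t)\big).\tag{S5}$$

The triangle inequality gives $\Delta(\dot A(\tau)-\dot A(t))\le(\tau-t)\Delta\ddot A$, and Eq. (4) follows. For a slowly decaying bias, the same argument applies with $\mathbf j$ averaged over the delay and the fluctuations replaced by their maxima.

If the state is steady and invariant under time reversal, then $c(t,t')=-c(-t,-t')=-c(t',t)$. Equation (S4) then vanishes at every delay.

For resonant interactions, $\Delta\ddot A$ diverges as the range goes to zero, and Eq. (S5) should be used instead. In a steady flow,

$$\Delta\big(\dot A(t)-\dot A\big)^2=2\int d\omega\,\omega^2S_a(\omega)(1-\cos\omega t),$$

where $S_a$ is the noise spectrum of $A$. In the unitary Fermi gas, the density noise at fixed wavevector decays as $\omega^{-7/2}$ [16]. For any spectrum with such a tail, the integral is of order $t^{1/2}$. The remainder is then at most of order $\tau^{3/2}$, still negligible against the signal as $\tau\to0$.

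#### Pulse duration and pulse trains

Second-order work is additive over pairs of instants. Suppose that the flow is steady and that both pulses have the same nonnegative envelope, of unit area and duration $t_p$. The signal becomes $\int g(u)D(\tau+u)\,du$, where $g$ is the autocorrelation of the envelope and $D$ is extended as an odd function. Since $g$ is even and normalized, the linear term is unchanged. Equation (4) holds with $\tau$ replaced by $\tau+t_p$.

In a pulse train, multiply both phases of each pair by an independent random sign. First-order terms and cross terms between different pairs then average to zero. To second order, the mean heating is the sum of the single-pair values, whatever the repetition rate.

### Single-mode channel

#### Exact solution

Consider ideal fermions in the ground state of a transverse trap of frequency $\omega_x$, moving freely along $y$. Their current is $\mathbf j=I\,\hat{\mathbf y}\,e^{-x^2/x_0^2}/\sqrt\pi x_0$. Inserting it in Eq. (3) gives Eq. (5) by Gaussian integration.

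For an independent calculation at $x_c=0$, note that the commutator of one-body operators is a one-body operator. Thus $X_{ab}=2\,\partial_\tau\mathrm{Im}\,z$, where $z$ is the sum of $\langle a\,b(\tau)\rangle$ over occupied orbitals. Each term is $\phi^2$ times a transverse and a longitudinal factor.

Writing the Gaussians as Fourier integrals and using $\langle x\,x(\tau)\rangle=x_0^2e^{i\omega_x\tau}/2$, we find the transverse factor

$$T(\tau)=\big[(1+\eta)^2-\eta^2e^{2i\omega_x\tau}\big]^{-1/2},\qquad\eta=\frac{x_0^2}{2\sigma^2}.$$

For a plane wave of velocity $v$ and unit density, the longitudinal factor is

$$\sigma^2\int d\kappa\;e^{-\kappa^2\Sigma^2+i\kappa(v\tau-d)}=\frac{\sqrt\pi\sigma^2}{\Sigma}\,e^{-(d-v\tau)^2/4\Sigma^2},\qquad\Sigma^2=\sigma^2-\frac{i\tau}{2m}.$$

Reversing the pulse order sends $d$ to $-d$, so equally occupied states of opposite velocity cancel in $D$. At low temperature and bias, there remains an excess density $I/v$ at the Fermi velocity $v$. Therefore

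$$D=\frac{4\sqrt\pi\,\phi^2\sigma^2I}{v}\;\partial_\tau\,\mathrm{Im}\left[\frac{T(\tau)}{\Sigma}\,\sinh\!\left(\frac{dv\tau}{2\Sigma^2}\right)e^{-(d^2+v^2\tau^2)/4\Sigma^2}\right].\tag{S6}$$

The square bracket is a real constant times $\tau\exp(ig_1\tau-g_2\tau^2-ig_3\tau^3+\dots)$, with

$$g_1=\frac{3/2-\delta+x_0^2/2\ell^2}{2m\sigma^2}.$$

Its leading term reproduces Eq. (5). The next term multiplies it by $1-2(g_2+g_3/g_1+g_1^2/6)\tau^2$.

#### Numerical values

From Ref. [2] we take $^6$Li, $\omega_x=2\pi\cdot22$ kHz, $\sigma=0.37$ μm, a longitudinal Fermi energy of 214 nK$\cdot k_B$ and a bias of 100 nK$\cdot k_B$. Treating temperature and bias as small, these give $x_0=0.276$ μm and $v=24$ mm/s. Counting both spin states, $I=4.2\times10^3$ s$^{-1}$ and the line density is $n_1=1.47$ μm$^{-1}$.

For $d=\sigma$, the coefficients are $g_1=0.0551$ μs$^{-1}$, $g_2=2.64\times10^{-3}$ μs$^{-2}$ and $g_3=1.44\times10^{-4}$ μs$^{-3}$. At $\tau=2$ μs, Eq. (5) gives $15.5\,\phi^2$ nK$\cdot k_B$, and the next order lowers it by 4.6%.

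At short delay, two pulses of opposite sign deposit

$$\frac1{2m}\int n\,|\nabla(a-b)|^2=\frac{\sqrt\pi\,n_1\phi^2}{m\ell}\big[\gamma-(\gamma-\delta)e^{-\delta}\big],\qquad\gamma=\frac12+\frac{x_0^2}{2\ell^2}.$$

This equals $157\,\phi^2$ nK$\cdot k_B$.

### Imaging beyond the optical cutoff

#### Effect of the forces

Let $P_i=\mathbf q\cdot\mathbf p_i$ and

$$U_i(u)=e^{iuP_i/2m}\,e^{i\mathbf q\cdot\mathbf r_i}\,e^{iuP_i/2m}.$$

This is $e^{i\mathbf q\cdot\mathbf r_i}$ evolved for a time $u$ by the kinetic energy alone. Let $\langle\cdot\rangle_t$ denote the average at time $t$ after the first pulse. By Eq. (S2), $M_\nu$ is the $\nu$th harmonic in $\theta$ of $\sum_i\langle U_i'(0)\rangle_\tau$.

We compare this quantity with its free-flight value $\sum_i\langle U_i'(\tau)\rangle_0$. The kinetic energy cancels in the interpolation

$$\frac d{dt}\langle U_i'(\tau-t)\rangle_t=i\langle[W,U_i'(\tau-t)]\rangle_t.\tag{S7}$$

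Showing only the dependence of $W$ on $\mathbf r_i$, we have

$$[W,U_i(u)]=e^{iuP_i/2m}\Big[W\big(\mathbf r_i-\tfrac{u\mathbf q}{2m}\big)-W\big(\mathbf r_i+\tfrac{u\mathbf q}{2m}\big)\Big]e^{i\mathbf q\cdot\mathbf r_i}\,e^{iuP_i/2m}.$$

The difference of potentials is bounded by $uqF/m$, and its derivative in $u$ by $qF/m$. Differentiating all three factors that depend on $u$ gives

$$|\langle[W,U_i'(u)]\rangle_t|\le\frac{qF}m+\frac{uqF}{m^2}\langle P_i^2\rangle_t^{1/2}.$$

The root-mean-square momentum per atom is at most $\bar p+\lambda k$ after the pulse, and grows at a rate of at most $F$. We sum over atoms with the Cauchy–Schwarz inequality and integrate Eq. (S7). For every $\theta$, the deviation from free flight is then at most

$$\frac{NqF\tau}m\left[1+\frac{q\tau}{2m}\left(\bar p+\lambda k+\frac{F\tau}3\right)\right].\tag{S8}$$

#### Removal of the density term

Moving the pulse through the two translations in $U_i$ gives

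$$e^{iA}U_i(u)e^{-iA}=e^{iuP_i/2m}\,e^{i\mathbf q\cdot\mathbf r_i+iZ(u)\sin(\mathbf k\cdot\mathbf r_i+\theta)}\,e^{iuP_i/2m},$$

with $Z(u)=2\lambda\sin(\Omega u/2)$. By the Jacobi–Anger expansion, the $\nu$th harmonic of $\sum_i\langle U_i(u)\rangle_0$ is $J_\nu(Z(u))\,\chi(u)$. Here

$$\chi(u)=\sum_i\big\langle e^{iuP_i/2m}\,e^{i\mathbf K\cdot\mathbf r_i}\,e^{iuP_i/2m}\big\rangle$$

is evaluated in the unperturbed state. The free-flight value of $M_\nu$ is therefore

$$J_\nu'(Z)\,Z'(\tau)\,\chi(\tau)+J_\nu(Z)\,\chi'(\tau).$$

The first term carries the Fourier component $\chi(0)$ of the density, and vanishes exactly at $Z=Z_\nu$. In the second,

$$\chi'(0)=i\,\mathbf q\cdot\!\int\mathbf j\,e^{i\mathbf K\cdot\mathbf r},\qquad|\chi''|\le\frac1{2m^2}\sum_i\big(\langle P_i^4\rangle^{1/2}+\langle P_i^2\rangle\big)\le\frac{Nq^2\bar p^2}{m^2}.$$

Replacing $\chi'(\tau)$ by $\chi'(0)$ thus costs at most $Nq^2\bar p^2\tau/m^2$. Adding Eq. (S8) and dividing by $qJ_\nu(Z_\nu)$ proves Eqs. (6) and (7).

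#### Choice of wavevectors and cost

Given $\mathbf K\neq0$, take $\mathbf q$ of length $\min(Q,K/2)$ at $\pm45^\circ$ to $\mathbf K$. Set $\nu=\lceil K/Q\rceil$ and $\mathbf k=(\mathbf K-\mathbf q)/\nu$. Since $|\mathbf K-\mathbf q|\le K$, we have $k\le Q$. Moreover, $\mathbf k\cdot\mathbf q=q(K/\sqrt2-q)/\nu>0$. The two choices of $\mathbf q$ are orthogonal and give both components of the current.

For $K\ge2Q$, we have $\nu\le3K/2Q$ and hence $\mathbf k\cdot\mathbf q>Q^2/8$. For $\Omega\tau\le\pi$, it follows that $\lambda\le\pi Z_\nu/2\Omega\tau$ and $q\tau\lambda k/m\le4\pi Z_\nu$.

Finally, $Z_\nu>\nu$, the ratio $Z_\nu/\nu$ tends to one, and $\nu^{1/3}J_\nu(\nu)$ increases with $\nu$ [17]. Therefore

$$J_\nu(Z_\nu)\ge J_\nu(\nu)\ge J_1(1)\,\nu^{-1/3}>0.44\,\nu^{-1/3}.$$

At fixed $Q$, $F$ and $\bar p$, Eq. (7) is of order $\tau\nu^{4/3}$. A prescribed accuracy is reached with $\tau\propto\nu^{-4/3}$ and $\lambda=O(\nu^{7/3})$.
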